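\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pb}{\overline{\mathcal{P}}{}}
\newcommand{\ep}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nash}{\operatorname{Nash}}
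\newcommand{\init}{\operatorname{in}}

\begin{document}

\title[Nash blowups of non-normal varieties]{Nash blowups of non-normal varieties in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the Nash blowup of order $n$ of an arbitrary variety in characteristic $p$ is an isomorphism. We show that Nobile's Theorem holds in every order for weakly normal varieties, in particular for $F$-injective ones, and that it holds for seminormal varieties if and only if $p\neq 2$. We then characterize, by means of $p$-bases, all the varieties that are not modified by the Nash blowup of order $n$, provided that $n=1$, or that the dimension is at least two and $p\nmid n$. This characterization fails for every $n$ divisible by $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
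\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Nash blowup $\Nash_1(X)$ of a variety $X$ parametrizes the tangent spaces at non-singular points together with their limits. T. Yasuda \cite{Yas} defined $\Nash_n(X)$ in the same way, using infinitesimal neighborhoods of order $n$. Both constructions were proposed as tools to resolve singularities, and so a basic problem is to find the varieties that they leave unchanged. For $n=1$ and in characteristic zero, Nobile's Theorem \cite{Nob} says that these are the non-singular ones.

The answer is different in characteristic $p$. For instance, no Nash blowup of any order modifies the cusp if $p=2$ or $p=3$ \cite{Nob,Yas}. D. Duarte and L. N\'u\~nez-Betancourt recovered Nobile's Theorem for normal varieties \cite[Theorem 3.10]{DNB}, and deduced it for $F$-pure varieties. They obtained higher-order versions for normal hypersurfaces, for quotients by linear actions of groups of order prime to $p$, and for normal toric varieties \cite{DNB,DNBToric}. S. Saoji \cite{Saoji} added the case of normal standard graded varieties. In this paper we remove the hypothesis of normality, first by weakening it and then by dropping it altogether.

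\begin{theoremx}[{see Corollary \ref{CorWN} and Theorem \ref{ThmSN}}]\label{A}
Suppose that $X$ is weakly normal, or that $X$ is seminormal and $p\neq 2$. If $\Nash_n(X)\cong X$ for some $n\geq 1$, then $X$ is non-singular.
\end{theoremx}

Normal, $F$-pure, and $F$-injective varieties are all weakly normal \cite{Schwede}. The restriction on $p$ is necessary in every order: if $p=2$, the Whitney umbrella is seminormal and none of its Nash blowups modifies it (Example \ref{ExUmbrella}).

Theorem \ref{A} comes from a statement about arbitrary varieties. Let $L$ be the function field of $X$. The sheaves of rings $\cO_X\cap L^{p^i}$ define a tower of finite purely inseparable morphisms
$$X=X_0\to X_1\to X_2\to\cdots.$$
If $X$ is weakly normal, this is the tower of Frobenius morphisms.

\begin{theoremx}[{see Theorem \ref{ThmFlat}}]\label{B}
Let $X$ be any variety, and let $p^{e-1}\leq n<p^e$. If $\Nash_n(X)\cong X$, then $X\to X_e$ is flat.
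\end{theoremx}

It follows that if $\Nash_n(X)\cong X$ for infinitely many $n$, then the normalization of $X$ is non-singular and homeomorphic to $X$ (Corollary \ref{CorInfinite}).

The same tower gives a necessary and sufficient condition. In particular, the next result describes all the counterexamples to the classical form of Nobile's Theorem in characteristic $p$.

\begin{theoremx}[{see Theorem \ref{ThmClass}}]\label{C}
Let $X$ be any variety of dimension $d$, and let $p^{e-1}\leq n<p^e$. Suppose that $n=1$, or that $d\geq 2$ and $p\nmid n$. The following are equivalent.
\begin{enumerate}
\item $\Nash_n(X)\cong X$.
\item $\Nash_m(X)\cong X$ for every $m<p^e$.
\item For $0\leq i<e$, the variety $X_i$ is given, locally over $X_{i+1}$, by equations $T_1^p=a_1,\ldots,T_d^p=a_d$ in $X_{i+1}\times\mathbb{A}^d$, where $a_1,\ldots,a_d$ are local sections of $\cO_{X_{i+1}}$.
\end{enumerate}
\end{theoremx}

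A result of Yasuda shows that curves have to be excluded (Example \ref{ExCurve}). In every higher dimension, the range of $n$ in Theorem \ref{C} is exact.

\begin{theoremx}[{see Theorem \ref{ThmSharp}}]\label{D}
For every $d\geq 2$ and every $n\geq 1$ divisible by $p$, there is a variety $X$ of dimension $d$ such that $\Nash_n(X)\cong X$ and $\Nash_1(X)\not\cong X$.
\end{theoremx}

In the cases that Theorem \ref{C} leaves out, its third condition is still sufficient and the condition in Theorem \ref{B} is still necessary, but we do not obtain an exact characterization.

We now describe the method. As in the work of Duarte and N\'u\~nez-Betancourt \cite{DNB}, we start from the differential operators provided by a free quotient of the module of principal parts, and we detect regularity with Kunz's Theorem \cite{Kunz}. The idea of passing from order $n$ to order one appears in Saoji's work \cite{Saoji}, where it is carried out for standard graded varieties and, in characteristic zero, for $n=2$. To control the operators without normality or a grading, we measure the initial terms of Taylor expansions with a valuation. This produces a subadditive function on $\NN^d$, which is a local analog of the discrete Chebyshev transform of D. Witt Nystr\"om \cite{WN} and X. Yuan \cite{Yuan}. Our main tool, Proposition \ref{PropKey}, states that if $\Nash_n(X)\cong X$, then this function is additive on every pair of exponents for which an explicit integer is not divisible by $p$.

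\medskip

\noindent\textbf{Convention: }We fix an algebraically closed field $\KK$ of characteristic $p>0$. Varieties are integral, and $X$ is a variety over $\KK$ of dimension $d\geq 1$ with function field $L$. By $(R,\m)$ we mean the local ring of $X$ at a point, not necessarily closed, other than the generic point. The notation $\Nash_n(X)\cong X$ means that the structural morphism is an isomorphism. We use multi-index notation, and $\ep_1,\ldots,\ep_d$ is the standard basis of $\NN^d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nash blowups and Taylor expansions}\label{SecTaylor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we express the condition $\Nash_n(X)\cong X$ in terms of power series, and we derive its consequences for their initial terms.

\begin{definition}[\cite{OZ,Yas}]
Let $\cP^n_X$ be the sheaf of principal parts of order $n$, and let $N=\binom{n+d}{d}$ be its rank. The \emph{Nash blowup of order $n$}, $\Nash_n(X)$, is the closure of the non-singular locus of $X$, with its reduced structure, in the Grassmannian of locally free quotients of $\cP^n_X$ of rank $N$.
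\end{definition}

We write $\Pb^n_R$ for the quotient of $\cP^n_{R|\KK}$ by its torsion submodule. The universal property of the Grassmannian gives the following criterion, which we use without further mention.

\begin{lemma}[{\cite{OZ}, \cite[Section 1]{Yas}}]
We have $\Nash_n(X)\cong X$ if and only if $\Pb^n_R$ is free for every local ring $R$ of $X$.
\end{lemma}

Fix a separating transcendence basis $t_1,\ldots,t_d$ of $L$ over $\KK$, and let $u$, $v$, $w$ be $d$-tuples of variables. The \emph{Taylor map} is the unique $\KK$-algebra homomorphism
$$\tau:L\to L[[u]]$$
such that $\tau(t_i)=t_i+u_i$ and the constant term of $\tau(h)$ is $h$ for all $h\in L$. By uniqueness, if $\tau(h)=\sum_\alpha\partial_\alpha(h)u^\alpha$, then
\begin{equation}\label{EqIter}
\sum_\alpha \tau(\partial_\alpha h)(v)\,w^\alpha=\tau(h)(v+w).
\end{equation}
For a ring $R\subseteq A\subseteq L$, let $\Lambda_A$ be the $A$-span of $\tau(R)$. It is a subring of $L[[u]]$. The rule $a\otimes h\mapsto a\tau(h)$ identifies $\cP^n_{L|\KK}$ with $L[[u]]/(u)^{n+1}$ \cite[16.11]{EGA}. Therefore, $\Pb^n_R$ is the image of $\Lambda_R$ in $L[[u]]/(u)^{n+1}$.

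\begin{lemma}\label{LemTaylor}
For $\gamma\in\NN^d$, the unique polynomial in $L[v,u]$ of degree at most $n$ in $u$ that is congruent to $u^\gamma$ modulo $(u-v)^{n+1}$ is
$$\sum_{\alpha+\beta=\gamma,\ |\beta|\leq n} b_n(\alpha,\beta)\,v^\alpha u^\beta,
\quad\text{where}\quad
b_n(\alpha,\beta)=(-1)^{n-|\beta|}\binom{\alpha+\beta}{\beta}\binom{|\alpha|-1}{n-|\beta|}.$$
Here $\binom{-1}{j}=(-1)^j$.
\end{lemma}

\begin{proof}
Using the variables $v$ and $u-v$, we see that the polynomial is unique and equal to $\sum_{|\eta|\leq n}\binom{\gamma}{\eta}v^{\gamma-\eta}(u-v)^\eta$. Its coefficient at $v^\alpha u^\beta$ is
$$\sum_{|\eta|\leq n}(-1)^{|\eta|-|\beta|}\binom{\gamma}{\eta}\binom{\eta}{\beta}
=\binom{\gamma}{\beta}\sum_{|\mu|\leq n-|\beta|}(-1)^{|\mu|}\binom{\alpha}{\mu}
=\binom{\gamma}{\beta}\sum_{j=0}^{n-|\beta|}(-1)^j\binom{|\alpha|}{j},$$
which is $b_n(\alpha,\beta)$.
\end{proof}

\begin{definition}
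A pair $(\alpha,\beta)\in\NN^d\times\NN^d$ is \emph{$n$-admissible} if $|\beta|\leq n$ and $p\nmid b_n(\alpha,\beta)$.
\end{definition}

We write $\beta\preceq\gamma$ if, in every coordinate, each base $p$ digit of $\beta$ is at most the corresponding digit of $\gamma$. We write $\alpha\perp\beta$ if $\beta\preceq\alpha+\beta$, that is, if the sum has no carries. By Lucas's Theorem, $p\nmid\binom{\alpha+\beta}{\beta}$ if and only if $\alpha\perp\beta$. In particular,
\begin{equation}\label{EqTop}
(\alpha,\beta)\text{ is $n$-admissible whenever }\alpha\perp\beta\text{ and }|\beta|=n.
\end{equation}

We order $\NN^d$ first by degree and then lexicographically. The \emph{initial term} $\init(g)$ of a non-zero series $g\in L[[u]]$ is its term of least exponent. Fix a discrete valuation ring $V$ with fraction field $L$ that dominates $R$; such rings exist \cite[Tag 00PH]{Stacks}. Let $z$ be a uniformizer of $V$. For every $m$, the image of $\Lambda_V$ in $L[[u]]/(u)^{m+1}$ is a finitely generated $V$-module that spans this space over $L$. Hence, the following minimum exists.

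\begin{definition}[{cf. \cite{WN,Yuan}}]\label{DefCheb}
The \emph{Chebyshev function} $c:\NN^d\to\ZZ$ is
$$c(\alpha)=\min\{j\in\ZZ \;|\; z^ju^\alpha=\init(g)\text{ for some }g\in\Lambda_V\}.$$
An element $g\in\Lambda_V$ is \emph{$\alpha$-minimal} if $\init(g)$ is $z^{c(\alpha)}u^\alpha$ times a unit of $V$.
\end{definition}

We have $c(0)=0$. Since $\Lambda_V$ is a ring, $c(\alpha+\beta)\leq c(\alpha)+c(\beta)$. For each $\alpha$, we choose $g_\alpha\in\Lambda_V$ with $\init(g_\alpha)=z^{c(\alpha)}u^\alpha$. By successively cancelling initial terms, every $g\in L[[u]]$ has a unique expansion $g=\sum_\alpha\lambda_\alpha g_\alpha$ with $\lambda_\alpha\in L$. If $g\in\Lambda_V$, then every $\lambda_\alpha$ belongs to $V$.

For the rest of this section, suppose that $\Pb^n_R$ is free. Since $R$ is local, there is a basis of the form $\tau(f_1),\ldots,\tau(f_N)$ with $f_i\in R$. We define maps $\delta_i:L\to L$ by
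\begin{equation}\label{EqDelta}
\tau(h)\equiv\sum_i\delta_i(h)\tau(f_i) \mod (u)^{n+1}.
\end{equation}
Then, $\delta_i(R)\subseteq R$.

The $L[[v]]$-module $L[[v,u]]/(u-v)^{n+1}$ is free of rank $N$, and the series $\tau(f_i)(u)$ form a basis of it, because they do so modulo $(v)$. For $|\beta|\leq n$, we can and do choose $g_\beta$ in $\bigoplus_iV\tau(f_i)$. These $g_\beta$ form another $V$-basis of that module. Thus, there are unique $L$-linear endomorphisms $\theta_i$ and $\Theta_\beta$ of $L[[u]]$ such that
\begin{equation}\label{EqTheta}
g(u)\equiv\sum_i\theta_i(g)(v)\,\tau(f_i)(u)=\sum_{|\beta|\leq n}\Theta_\beta(g)(v)\,g_\beta(u)\mod (u-v)^{n+1},
\end{equation}
and the two families have the same $V$-span. Applying $\tau$ to the coefficients in (\ref{EqDelta}) and using (\ref{EqIter}), we obtain
\begin{equation}\label{EqComm}
\theta_i(\tau(h))=\tau(\delta_i(h)).
\end{equation}
As a consequence, each $\theta_i$ preserves $\Lambda_R$, and each $\Theta_\beta$ preserves $\Lambda_V$.

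\begin{proposition}\label{PropKey}
Suppose that $\Pb^n_R$ is free. Let $g\in L[[u]]$ be a non-zero series with initial exponent $\gamma$, and let $|\beta|\leq n$.
\begin{enumerate}
\item If $\Theta_\beta(g)\neq 0$, then its initial exponent $\alpha$ satisfies $\alpha+\beta\geq\gamma$. In particular, the maps $\Theta_\beta$ and $\theta_i$ lower the $(u)$-adic order by at most $n$.
\item Suppose that $g$ is $\gamma$-minimal and that $\gamma=\alpha+\beta$, where $(\alpha,\beta)$ is $n$-admissible. Then, $\Theta_\beta(g)$ is $\alpha$-minimal and $c(\alpha+\beta)=c(\alpha)+c(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\beta$ with $|\beta|\leq n$, expand $\Theta_\beta(g)=\sum_\alpha\lambda_{\alpha,\beta}\,g_\alpha$. Then, (\ref{EqTheta}) becomes
$$g(u)\equiv\sum_{\alpha,\beta}\lambda_{\alpha,\beta}\,g_\alpha(v)g_\beta(u)\mod (u-v)^{n+1}.$$
We give $v^\alpha u^\beta$ the multidegree $\alpha+\beta$. The ideal $(u-v)^{n+1}$ is homogeneous for this grading, so the congruence holds in each multidegree.

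The lowest component on the left is $\init(g)=au^\gamma$, which is not in the ideal. In particular, some $\lambda_{\alpha,\beta}$ is non-zero. Let $\gamma'$ be the least $\alpha+\beta$ with $\lambda_{\alpha,\beta}\neq0$. The lowest component on the right is
$$\sum_{\alpha+\beta=\gamma'}\lambda_{\alpha,\beta}\,z^{c(\alpha)+c(\beta)}v^\alpha u^\beta.$$
It is non-zero and has degree at most $n$ in $u$, so it is not in the ideal either. Hence, $\gamma'=\gamma$, which proves (1). Moreover, Lemma \ref{LemTaylor} gives
$$\lambda_{\alpha,\beta}\,z^{c(\alpha)+c(\beta)}=a\,b_n(\alpha,\beta)\quad\text{for }\alpha+\beta=\gamma.$$
Under the hypotheses of (2), it follows that $\lambda_{\alpha,\beta}$ has valuation $c(\gamma)-c(\alpha)-c(\beta)\leq 0$. On the other hand, $\lambda_{\alpha,\beta}\in V$ because $\Theta_\beta(g)\in\Lambda_V$. Thus, this valuation is zero. Since $\lambda_{\alpha',\beta}=0$ for $\alpha'<\alpha$, we conclude that $\Theta_\beta(g)$ is $\alpha$-minimal.
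\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nobile's Theorem for weakly normal and seminormal varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first introduce the rings that replace the Frobenius images of $R$.

\begin{definition}
We set $R_i=R\cap L^{p^i}$, and we denote by $X_i$ the topological space of $X$ with the structure sheaf $\cO_X\cap L^{p^i}$.
\end{definition}

We have $\cO_X^{p^i}\subseteq\cO_X\cap L^{p^i}\subseteq\cO_X$, and $\cO_X$ is finite over $\cO_X^{p^i}$. Hence, $X_i$ is a variety with function field $L^{p^i}$ and local rings $R_i$, and $X\to X_i$ is finite of degree $p^{id}$. We note that $(R_i)_j=R_{i+j}$.

\begin{theorem}\label{ThmFlat}
Let $p^{e-1}\leq n<p^e$. If $\Pb^n_R$ is free, then $R$ is a free $R_e$-module.
\end{theorem}

\begin{proof}
Let $q=p^e$ and $B=\{0,\ldots,q-1\}^d$. We claim that every non-zero $\gamma\in B$ can be written as $\alpha+\beta$, where $(\alpha,\beta)$ is $n$-admissible and $\beta\neq0$. Otherwise, by Lemma \ref{LemTaylor}, $u^\gamma$ is congruent modulo $(u-v)^{n+1}$ to a polynomial in $v$. This means that $p$ divides $\binom{\gamma}{\eta}$ whenever $0<|\eta|\leq n$. However, $p^j\ep_i\preceq\gamma$ for some $i$ and some $j<e$, and $p^j\leq n$. This contradicts Lucas's Theorem.

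By the claim, for each $\gamma\in B$ we can write $\gamma=\beta_1+\cdots+\beta_r$ so that all the pairs $(\beta_{j+1}+\cdots+\beta_r,\beta_j)$ are $n$-admissible, with $r=0$ if $\gamma=0$. Let $\varphi_\gamma(g)$ be the constant term of $\Theta_{\beta_r}\circ\cdots\circ\Theta_{\beta_1}(g)$. By Proposition \ref{PropKey}, $\varphi_\gamma(g_\gamma)$ is a unit of $V$, and $\varphi_\gamma(g_{\gamma'})=0$ if $\gamma'>\gamma$. Therefore, the $q^d\times q^d$ matrix
$$M=\big(\varphi_\gamma(g_{\gamma'})\big)_{\gamma,\gamma'\in B}$$
is invertible over $V$.

Each $\Theta_\beta$ is a $V$-linear combination of the $\theta_i$, and each $g_{\gamma'}$ is a $V$-linear combination of elements of $\tau(R)$. By (\ref{EqComm}), we obtain a factorization
$$M=M'\,\big(D_i(h_j)\big)_{i,j}\,M'',$$
where $M'$ and $M''$ are matrices over $V$, the $h_j$ are finitely many elements of $R$, and the $D_i$ are finitely many compositions, possibly empty, of $\delta_1,\ldots,\delta_N$. Hence, some $q^d\times q^d$ minor of the middle matrix is a unit of $V$. This minor belongs to $R$, and so it is a unit of $R$, because $V$ dominates $R$.

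Multiplying by the inverse of that submatrix and renumbering, we obtain $h_1,\ldots,h_{q^d}\in R$ and $R$-linear combinations $E_1,\ldots,E_{q^d}$ of the $D_i$ such that $(E_i(h_j))$ is the identity matrix. For $a\in L^q$, we have $\tau(a)\equiv a$ modulo $(u)^{n+1}$, since $q>n$. Thus, the $\delta_i$ and the $E_i$ are $L^q$-linear. It follows that the $h_j$ are linearly independent over $L^q$, so they form a basis of $L$. If $h=\sum_ja_jh_j\in R$ with $a_j\in L^q$, then $a_j=E_j(h)\in R\cap L^q$. We conclude that the $h_j$ form a basis of $R$ over $R_e$.
\end{proof}

We use the following descriptions of seminormality and weak normality.

\begin{definition}[\cite{Swan,Yana}]
The ring $R$ is \emph{seminormal} if it contains every $f\in L$ such that $f^2,f^3\in R$. It is \emph{weakly normal} if it contains every $f\in L$ such that $f^p\in R$. The variety $X$ has one of these properties if all its local rings have it.
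\end{definition}

Kunz's Theorem \cite{Kunz} states that a Noetherian domain $S$ of characteristic $p$ is regular if and only if it is flat over $S^{p^e}$ for some $e\geq1$.

\begin{corollary}\label{CorWN}
If $X$ is weakly normal and $\Nash_n(X)\cong X$ for some $n\geq1$, then $X$ is non-singular.
\end{corollary}

\begin{proof}
Weak normality gives $R_e=R^{p^e}$. The result follows from Theorem \ref{ThmFlat} and Kunz's Theorem.
\end{proof}

\begin{corollary}\label{CorInfinite}
If $\Nash_n(X)\cong X$ for infinitely many $n$, then the normalization of $X$ is non-singular and maps homeomorphically onto $X$.
\end{corollary}

\begin{proof}
The rings $R_e^{1/p^e}=\{f\in L \;|\; f^{p^e}\in R\}$ form an increasing chain in the normalization of $R$, so they are equal to a fixed ring $S$ for $e\gg0$. By Theorem \ref{ThmFlat}, $R$ is free over both $S^q$ and $S^{q'}$ for some powers $q<q'$ of $p$. Then, $S^q$ is a direct summand of a free $S^{q'}$-module, and $S$ is regular by Kunz's Theorem. Thus, $S$ is the normalization of $R$, and it is purely inseparable over $R$.
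\end{proof}

A seminormal ring may have $R_e\neq R^{p^e}$. To exclude this possibility, we reduce to codimension one and estimate the Chebyshev function there.

\begin{theorem}\label{ThmSN}
Suppose that $p\neq2$. If $X$ is seminormal and $\Nash_n(X)\cong X$ for some $n\geq1$, then $X$ is non-singular.
\end{theorem}

\begin{proof}
Let $p^{e-1}\leq n<q=p^e$ and $R'=R_e^{1/q}\subseteq L$. If $R'=R$ at every point, we are done by Theorem \ref{ThmFlat} and Kunz's Theorem. Suppose otherwise. The modules $R'/R$ are the stalks of a coherent sheaf. We take $R$ at a generic point of its support, so that $R'/R$ is non-zero and has finite length. Let $r=\dim R$, and let $\widetilde R$ be the normalization of $R$.

We observe that if $R\subseteq S\subseteq\widetilde R$ is a ring and $S/R$ has finite length, then the Jacobson radical of $S$ is $\m$. Indeed, an element $f$ of this radical satisfies $f^j\in R$ for all $j\gg0$. By seminormality and descending induction on $j$, we get $f\in R$. In particular, $\m$ is the maximal ideal of $R'$, and $\kappa=R/\m\subsetneq\kappa'=R'/\m$ is a purely inseparable extension with $(\kappa')^q\subseteq\kappa$.

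We first show that $r=1$. If $r\geq2$, then $\widetilde R$ has depth at least two, and so $H^1_\m(R')\cong H^0_\m(\widetilde R/R')$ has finite length $\ell$ over $R'$. We compute lengths over $R_e=(R')^q$ in the exact sequence
$$0\to\kappa'/\kappa\to H^1_\m(R)\to H^1_\m(R')\to0.$$
By Theorem \ref{ThmFlat}, $R$ is free of rank $q^d$ over the ring $R_e\cong R'$, so the middle term has length $q^d\ell$. Since $[\kappa':(\kappa')^q]=q^{d-r}$, the last term has length $q^{d-r}\ell$, while the length of the first term lies strictly between $0$ and $q^{d-r}$. This is impossible modulo $q^{d-r}$.

Hence, $r=1$, and $\m$ is the Jacobson radical of $\widetilde R$. Let $V$ be the localization of $\widetilde R$ at a maximal ideal, let $\kappa''\supseteq\kappa'$ be its residue field, and let $z\in\m$ be a uniformizer. The finite extension $\kappa\subseteq\kappa''$ is not separable. Thus, the differentials of the elements of $\kappa$ span a proper subspace $W$ of the $(d-1)$-dimensional space $\Omega_{\kappa''|\KK}$. In particular, $d\geq2$. Choose $t_1,\ldots,t_{d-1}\in\widetilde R$ whose differentials give a basis of $\Omega_{\kappa''|\KK}$, and such that $W$ is contained in the span of $dt_2,\ldots,dt_{d-1}$. Set $t_d=z$. Then, $dt_1,\ldots,dt_d$ is a basis of $\Omega_{V|\KK}$, so $V$ is essentially \'etale over $\KK[t_1,\ldots,t_d]$. We apply Section \ref{SecTaylor} with these choices, for which $\tau(V)\subseteq V[[u]]$.

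The derivation $\partial/\partial t_1$ of $V$ kills $z$, and the induced derivation of $\kappa''$ kills $\kappa$. Therefore, $\partial h/\partial t_1\in zV$ for $h\in R$. By (\ref{EqIter}), we have $\partial\tau(h)/\partial u_1=\tau(\partial h/\partial t_1)$, and so
$$\partial g/\partial u_1\in(z+u_d)V[[u]]\quad\text{for every }g\in\Lambda_V.$$
If $\init(g)=au^\beta$ and the first coordinate of $\beta$ is $1$, then $\init(\partial g/\partial u_1)=au^{\beta-\ep_1}$, which forces $a\in zV$. Hence, $c(\beta)\geq1$ for every such $\beta$.

On the other hand, $zt^\eta\in\m$ for all $\eta\in\NN^d$, because $\m$ is an ideal of $\widetilde R$. Then, $\Lambda_V$ contains every $(z+u_d)(t+u)^\eta$, and consequently every $(z+u_d)u^\gamma$. This gives $c(\gamma)\leq1$ for all $\gamma$.

Finally, let $\beta=\ep_1+(n-1)\ep_d$. Since $p\neq2$, the pair $(\ep_1,\beta)$ is $n$-admissible by (\ref{EqTop}). Proposition \ref{PropKey} yields
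$$2\leq c(\ep_1)+c(\beta)=c(\ep_1+\beta)\leq1,$$
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A version of Nobile's Theorem for arbitrary varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorems \ref{C} and \ref{D}. The main step is to pass from an order prime to $p$ to order one.

\subsection{Reduction to order one}

We begin by studying the numerical conditions found in Proposition \ref{PropKey}.

\begin{definition}
A function $c:\NN^d\to\ZZ$ is \emph{$n$-additive} if $c(0)=0$ and $c(\alpha+\beta)\leq c(\alpha)+c(\beta)$ for all $\alpha$ and $\beta$, with equality for the $n$-admissible pairs. A vector $\eta\in\NN^d$ is \emph{inert} for $c$ if $c(\alpha+\eta)=c(\alpha)+c(\eta)$ whenever $\alpha\perp\eta$.
\end{definition}

In the next three lemmas, $d\geq2$ and $c$ is any $n$-additive function. We write $n=\sum_jn_jp^j$ in base $p$, and we set $n'=\lfloor n/p\rfloor$ and $c'(\alpha)=c(p\alpha)$. If $\ep_1,\ldots,\ep_d$ are inert for $c$, then
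\begin{equation}\label{EqInert}
c(p\alpha+\mu)=c'(\alpha)+\sum_i\mu_i\,c(\ep_i)\quad\text{for }\mu\in\{0,\ldots,p-1\}^d.
\end{equation}

\begin{lemma}\label{LemShift}
The function $c'$ is $n'$-additive. If $n'\geq1$ and $\ep_1,\ldots,\ep_d$ are inert for $c$, then $c'$ is also $(n'-1)$-additive.
\end{lemma}

\begin{proof}
It suffices to consider pairs $(\alpha,\beta)$ with $\alpha\neq0$. For $j\geq0$, Lucas's Theorem gives
$$\binom{p|\alpha|-1}{n_0+pj}\equiv(-1)^{n_0}\binom{|\alpha|-1}{j}\mod p.$$
Taking $j=n'-|\beta|$, we see that if $(\alpha,\beta)$ is $n'$-admissible, then $(p\alpha,p\beta)$ is $n$-admissible. This proves the first statement. Let $\mu=(p-1)\ep_1+\ep_2$, which has degree $p$. Taking $j=n'-1-|\beta|$, we see that if $(\alpha,\beta)$ is $(n'-1)$-admissible, then $(p\alpha,p\beta+\mu)$ is $n$-admissible. The second statement now follows from (\ref{EqInert}).
\end{proof}

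\begin{lemma}\label{LemLight}
If $p\nmid n$, then $\ep_1,\ldots,\ep_d$ are inert for $c$.
\end{lemma}

\begin{proof}
We first prove that, for every $n$, whether or not it is divisible by $p$,
\begin{equation}\label{EqDigits}
c(n\ep_1)=\sum_jn_j\,c(p^j\ep_1).
\end{equation}
By Lemma \ref{LemShift} and induction on $n$, it suffices to show that $c((j+1)\ep_1)=c(j\ep_1)+c(\ep_1)$ for $pn'\leq j<n$. There is nothing to show if $p\mid n$, so let $p\nmid n$.

We claim that $c(\alpha+\beta)=c(\alpha)+c(\beta)$ whenever $\alpha\perp\beta$ and $|\alpha+\beta|\in\{n+1,n+2\}$. We may assume that $\alpha$ and $\beta$ are non-zero. In degree $n+1$, we have $\binom{|\alpha|-1}{n-|\beta|}=1$, so the pair is $n$-admissible. In degree $n+2$, the integers $|\alpha|-1$ and $|\beta|-1$ add up to $n$. After exchanging $\alpha$ and $\beta$ if necessary, $p$ does not divide $|\alpha|-1$. Then, $|\beta|\leq n$ and $\binom{|\alpha|-1}{n-|\beta|}=|\alpha|-1$, so the pair is again $n$-admissible.

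Let $\gamma=n\ep_1+2\ep_2$ and $\rho=\gamma-(j+1)\ep_1$. Three applications of the claim give
$$c((j+1)\ep_1)+c(\rho)=c(\gamma)=c(\gamma-\ep_1)+c(\ep_1)=c(j\ep_1)+c(\rho)+c(\ep_1).$$
This proves (\ref{EqDigits}).

Now suppose that $p\nmid n$. Let $\alpha\perp\ep_1$ and $\beta=n\ep_1$. Let $\sigma$ be the digitwise minimum of $\alpha+\ep_1$ and $\beta$. Then, $\ep_1\preceq\sigma\preceq\beta$. From (\ref{EqDigits}) and subadditivity, we get
$$c(\beta)=c(\beta-\sigma)+c(\sigma-\ep_1)+c(\ep_1).$$
The vector $\mu=\alpha+\ep_1-\sigma$ satisfies $\mu\perp\beta$, because $\mu+\beta$ is the digitwise maximum of $\alpha+\ep_1$ and $\beta$. By (\ref{EqTop}),
$$c(\mu)+c(\beta)=c(\mu+\beta)\leq c(\alpha+\ep_1)+c(\beta-\sigma).$$
Combining the last two formulas, we obtain
$$c(\alpha+\ep_1)\geq c(\mu)+c(\sigma-\ep_1)+c(\ep_1)\geq c(\alpha)+c(\ep_1).$$
Thus, $\ep_1$ is inert. The other coordinates are treated in the same way.
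\end{proof}

\begin{lemma}\label{LemHeavy}
If $\ep_1,\ldots,\ep_d$ are inert for $c$, then so is $p^j\ep_i$ for every $i$ and every $p^j\leq n$.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $n\geq p$. By Lemma \ref{LemShift}, $c'$ is both $n'$-additive and $(n'-1)$-additive. One of these two integers is not divisible by $p$, so $\ep_1,\ldots,\ep_d$ are inert for $c'$ by Lemma \ref{LemLight}. By induction, $p^j\ep_i$ is inert for $c'$ if $p^j\leq n'$. Then, $p^{j+1}\ep_i$ is inert for $c$ by (\ref{EqInert}).
\end{proof}

We now return to the ring $R$.

\begin{proposition}\label{PropOne}
Suppose that $d\geq2$ and $p\nmid n$. If $\Pb^n_R$ is free, then $\Pb^1_R$ is free.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{SecTaylor}. The Chebyshev function is $n$-additive by Proposition \ref{PropKey}. By Lemmas \ref{LemLight} and \ref{LemHeavy}, $p^j\ep_i$ is inert whenever $p^j\leq n$.

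Let $J_m$ be the $V$-span of $\Lambda_R\cap(u)^m$. Then, $J_lJ_m\subseteq J_{l+m}$. The decompositions
$$\Lambda_R=R\oplus\big(\Lambda_R\cap(u)\big)=\Big(\bigoplus_iR\,\tau(f_i)\Big)\oplus\big(\Lambda_R\cap(u)^{n+1}\big)$$
show that $J_m=\Lambda_V\cap(u)^m$ for $m=1$ and for $m=n+1$. The maps $\theta_i$ preserve $\Lambda_R$ and lower the order by at most $n$. Hence, $\Theta_\beta(J_{n+2})\subseteq J_2$ for every $\beta$.

We claim that $J_2$ contains an $\alpha$-minimal element whenever $2\leq|\alpha|\leq n$. Choose $\eta=p^j\ep_i\preceq\alpha$. If $\alpha\neq\eta$, then $g_\eta g_{\alpha-\eta}\in J_1J_1$ is $\alpha$-minimal, because $\eta$ is inert. If $\alpha=\eta$, choose $l\neq i$, and set $\beta=n\ep_l$ and $\gamma=\alpha+\beta$. Since $p\nmid n$, we have $\ep_l\preceq\gamma$. As $\ep_l$ is inert and $|\gamma|\geq n+2$, the element
$$g=g_{\ep_l}\,g_{\gamma-\ep_l}\in J_1J_{n+1}\subseteq J_{n+2}$$
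is $\gamma$-minimal. By (\ref{EqTop}) and Proposition \ref{PropKey}, $\Theta_\beta(g)\in J_2$ is $\alpha$-minimal. This proves the claim.

Since $\Pb^n_R$ is free, $V\otimes_R\Pb^n_R$ is the image of $\Lambda_V$ in $L[[u]]/(u)^{n+1}$. Its quotient by the image of $J_2$ is $V\otimes_R\Pb^1_R$. By the claim, this quotient is generated by the $d+1$ elements $g_\alpha$ with $|\alpha|\leq1$. As $V$ dominates $R$, Nakayama's Lemma shows that $\Pb^1_R$ is generated by $d+1$ elements. This module has rank $d+1$, so it is free.
\end{proof}

\subsection{Towers of $p$-bases}

\begin{definition}
Let $\mathcal{A}=\{0,\ldots,p-1\}^d$. Elements $t_1,\ldots,t_d\in R$ form a \emph{$p$-basis} of $R$ over $R_1$ if the monomials $t^\alpha$, $\alpha\in\mathcal{A}$, form a basis of $R$ as an $R_1$-module.
\end{definition}

A $p$-basis exists if and only if $R\cong R_1[T_1,\ldots,T_d]/(T_1^p-a_1,\ldots,T_d^p-a_d)$ as an $R_1$-algebra, for some $a_i\in R_1$. The first part of the next lemma is the standard argument of Cartier descent.

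\begin{lemma}\label{LemDescent}
The module $\Pb^1_R$ is free if and only if $R$ has a $p$-basis over $R_1$. In this case, for every $m\geq0$,
\begin{equation}\label{EqDecomp}
\Pb^m_R\cong\bigoplus_{\alpha\in\mathcal{A},\ |\alpha|\leq m}R\otimes_{R_1}\Pb^{\lfloor(m-|\alpha|)/p\rfloor}_{R_1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pb^1_R\cong R\oplus\overline\Omega$, where $\overline\Omega$ is the $R$-span of $dR$ in $\Omega_{L|\KK}$. The differentials of a $p$-basis generate $\overline\Omega$, and so they form a basis of it.

Conversely, if $\overline\Omega$ is free, it has a basis $dt_1,\ldots,dt_d$ with $t_i\in R$. Then, the $t_i$ form a separating transcendence basis, the $t^\alpha$ with $\alpha\in\mathcal{A}$ form a basis of $L$ over $L^p$, and the derivations $\partial/\partial t_i$ preserve $R$. Let $h=\sum_\alpha a_\alpha t^\alpha$ be a non-zero element of $R$, with $a_\alpha\in L^p$, and let $\alpha$ be the largest exponent with $a_\alpha\neq0$. We have $\alpha!\,a_\alpha=(\partial/\partial t)^\alpha h\in R$, so $a_\alpha\in R_1$. Subtracting $a_\alpha t^\alpha$ and repeating, we see that all the coefficients belong to $R_1$. Thus, $t_1,\ldots,t_d$ is a $p$-basis.

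Define $\tau$ using this $p$-basis. Its restriction to $L^p$ is the Taylor map of $L^p$ with respect to $t_1^p,\ldots,t_d^p$, in the variables $u_1^p,\ldots,u_d^p$. Let $\Lambda'$ be the $R_1$-span of $\tau(R_1)$. Then,
$$\Lambda_R=\sum_{\alpha\in\mathcal{A}}R\,(t+u)^\alpha\Lambda'=\sum_{\alpha\in\mathcal{A}}R\,u^\alpha\Lambda'=\bigoplus_{\alpha,\beta\in\mathcal{A}}t^\beta u^\alpha\Lambda'.$$
The last sum is direct because $L[[u]]=\bigoplus_{\alpha,\beta\in\mathcal{A}}t^\beta u^\alpha L^p[[u_1^p,\ldots,u_d^p]]$. This decomposition respects the degree in $u$, so reducing modulo $(u)^{m+1}$ gives (\ref{EqDecomp}).
\end{proof}

\begin{theorem}\label{ThmClass}
Let $p^{e-1}\leq n<p^e$, and consider the following conditions.
\begin{enumerate}
\item[(a)] For every local ring $R$ of $X$ and $0\leq i<e$, $R_i$ has a $p$-basis over $R_{i+1}$.
\item[(b)] $\Nash_m(X)\cong X$ for every $m<p^e$.
\item[(c)] $\Nash_1(X)\cong X$ and $\Nash_n(X)\cong X$.
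\item[(d)] $\Nash_n(X)\cong X$.
\end{enumerate}
Then, {\rm(a)} and {\rm(b)} are equivalent. If $d\geq2$, they are equivalent to {\rm(c)}. If $n=1$, or if $d\geq2$ and $p\nmid n$, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
If $R$ has a $p$-basis over $R_1$, then $R$ is faithfully flat over $R_1$. In that case, $\Pb^m_R$ is free if and only if all the modules $\Pb^j_{R_1}$ that occur in (\ref{EqDecomp}) are free. As $m$ ranges over $0,\ldots,p^e-1$, the orders $j$ that occur are exactly $0,\ldots,p^{e-1}-1$. Since $\Pb^0_{R_1}=R_1$, the equivalence of (a) and (b) follows from Lemma \ref{LemDescent} and induction on $e$.

It is clear that (b) implies (c) and that (c) implies (d). Suppose that $d\geq2$ and that (c) holds. We prove (a) by induction on $e$. By Lemma \ref{LemDescent}, $R$ has a $p$-basis over $R_1$, which settles the case $e=1$. Let $e\geq2$ and $n'=\lfloor n/p\rfloor$, so that $p^{e-2}\leq n'<p^{e-1}$. The summands in (\ref{EqDecomp}) with $\alpha=0$ and $\alpha=(p-1)\ep_1+\ep_2$ show that $\Pb^{n'}_{R_1}$ and $\Pb^{n'-1}_{R_1}$ are free. One of these orders is not divisible by $p$, so $\Pb^1_{R_1}$ is free by Proposition \ref{PropOne}. Hence, $X_1$ satisfies (c) for $n'$, and the induction hypothesis gives the remaining $p$-bases.

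Finally, (d) implies (a) for $n=1$ by Lemma \ref{LemDescent}. If $d\geq2$ and $p\nmid n$, then (d) implies (c) by Proposition \ref{PropOne}.
\end{proof}

\subsection{Sharpness of the hypotheses}

The first two examples concern Theorem \ref{A}.

\begin{example}\label{ExUmbrella}
Let $p=2$ and $S=\KK[x,xy,y^2]=\KK[y^2]+x\KK[x,y]$. If $f\in L=\KK(x,y)$ and $f^2,f^3\in S$, then $f\in\KK[x,y]$ and $f(0,y)\in\KK(y^2)$, so $f\in S$. Thus, the Whitney umbrella $X=\Spec(S)$ is seminormal, and it is singular. For $i\geq1$, we have $S\cap L^{2^i}=\KK[x^{2^i},y^{2^i}]$. In addition, $1,x,xy,x^2y$ is a basis of $S$ over $\KK[x^2,y^2]$, that is, $x,xy$ is a $2$-basis. By Theorem \ref{ThmClass}, $\Nash_n(X)\cong X$ for every $n$.
\end{example}

\begin{example}
Let $Y=\Spec(A)$ be any affine variety with function field $L$, let $t_1,\ldots,t_d\in A$ be a separating transcendence basis, and let $q=p^e$. Set $S=A^q[t_1,\ldots,t_d]$. The monomials $t^\alpha$ with all $\alpha_i<q$ form a basis of $L$ over $L^q$, so $S\cap L^{p^i}=A^q[t_1^{p^i},\ldots,t_d^{p^i}]$ for $i\leq e$. By Theorem \ref{ThmClass}, $X=\Spec(S)$ satisfies $\Nash_m(X)\cong X$ for all $m<q$. The map $Y\to X$ is a finite birational homeomorphism. In particular, finitely many values of $n$ impose no condition on the singularities of the normalization, in contrast with Corollary \ref{CorInfinite}.
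\end{example}

We end by showing that both hypotheses in Proposition \ref{PropOne}, and so in Theorem \ref{C}, are needed.

\begin{example}\label{ExCurve}
Let $1<a<b$ be coprime integers, neither of them divisible by $p$, and let $X=\Spec(\KK[t^a,t^b])$. The module generated by $t^{a-1}dt$ and $t^{b-1}dt$ is not free at the origin, so $\Nash_1(X)\not\cong X$. However, every analytically irreducible curve satisfies $\Nash_{p^e-1}(X)\cong X$ for $e\gg0$ \cite[Proposition 3.8]{Yas}.
\end{example}

\begin{theorem}\label{ThmSharp}
Let $d\geq2$, let $n\geq1$ be divisible by $p$, and let $q>n$ be a power of $p$. In the polynomial ring $\KK[t_1,\ldots,t_d]$, set
$$A=\KK[t_1^q,\ldots,t_d^q],\qquad s=t_1^q,\qquad m_\gamma=s^{\lceil|\gamma|/p\rceil}t^\gamma,\qquad S=\sum_{\gamma\in\NN^d}A\,m_\gamma.$$
Then, $X=\Spec(S)$ is a variety of dimension $d$ with $\Nash_n(X)\cong X$ and $\Nash_1(X)\not\cong X$.
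\end{theorem}

\begin{proof}
Since the ceiling function is subadditive, $S$ is a ring. It is finite over $A$, and its fraction field is $\KK(t_1,\ldots,t_d)$.

We claim that every $n$-admissible pair $(\alpha,\beta)$ satisfies
$$\lceil|\alpha+\beta|/p\rceil=\lceil|\alpha|/p\rceil+\lceil|\beta|/p\rceil.$$
We may assume that $\alpha\neq0$. Let $a,b\in\{0,\ldots,p-1\}$ be the residues of $-|\alpha|$ and $-|\beta|$ modulo $p$. The last digit of $|\alpha|-1$ is $p-1-a$. Since $p\mid n$, the last digit of $n-|\beta|$ is $b$. Lucas's Theorem gives $a+b\leq p-1$, which is equivalent to the claim.

We substitute $(t,t+u)$ for $(v,u)$ in Lemma \ref{LemTaylor} and multiply by $s^{\lceil|\gamma|/p\rceil}$. Since $\tau$ is $A$-linear modulo $(u)^{n+1}$, the claim gives
$$\tau(m_\gamma)\equiv\sum_{\alpha+\beta=\gamma,\ |\beta|\leq n}b_n(\alpha,\beta)\,m_\alpha\,\tau(m_\beta)\mod(u)^{n+1}.$$
Hence, $\cP^n_{S|\KK}$ modulo torsion is generated by the $\binom{n+d}{d}$ elements $\tau(m_\beta)$ with $|\beta|\leq n$. It is therefore free, and $\Nash_n(X)\cong X$.

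Let $\overline\Omega$ be $\Omega_{S|\KK}$ modulo torsion, graded by $\deg t_i=\deg dt_i=1$. It is generated by the $dm_\gamma$ with $\gamma\neq0$, which have degree at least $q+1$. The homogeneous maximal ideal $\mathfrak n$ of $S$ is zero in degrees below $q$. Thus, $\mathfrak n\overline\Omega$ is zero in degrees up to $2q$. The $d+1$ elements
$$d(st_1),\ \ldots,\ d(st_d),\ d(st_1t_2)$$
of $\overline\Omega$ are linearly independent over $\KK$ and have degree at most $q+2\leq 2q$. Then, they remain independent in $\overline\Omega/\mathfrak n\overline\Omega$. Since $\overline\Omega$ has rank $d$, it is not free at $\mathfrak n$, and so $\Nash_1(X)\not\cong X$.
\end{proof}

\end{document}
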